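\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Gelfand-type theorems for non-separable dynamical Banach modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kreidler and Siewert represented dynamical $\LL^1$-normed modules by cocycles on measurable Banach bundles, assuming that the acting group is discrete and that both the module and the measure space are separable. We prove a representation theorem without separability assumptions, and with everywhere defined cocycles, for all $\sigma$-compact closed submonoids of locally compact groups. We show that it fails for every other closed submonoid. For arbitrary discrete groups acting on the unit interval, the representability of all modules is independent of ZFC.
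\end{abstract}

\maketitle

\section{Introduction}

A linear cocycle over a measure-preserving system acts on the integrable sections of a Banach bundle. This \emph{weighted Koopman representation} makes the cocycle accessible to operator theory. A Gelfand-type theorem goes in the opposite direction and recovers a bundle and a cocycle from a Banach module and operators on it.

Kreidler and Siewert \cite{KrSi2019} proved two such theorems for a submonoid $S$ of a group $G$. Their topological theorem allows all locally compact groups and needs no countability assumption. Their measure theoretic theorem (see Subsection 5.2 of \cite{KrSi2019}) requires the group to be discrete, the measure space to be separable and the module to be separable, and it yields the cocycle rule up to null sets depending on the group elements. Our aim is to determine how far these restrictions can be removed.

Without dynamics, non-separable modules are represented by means of liftings. This is due to Gutman \cite{Gutm1993}; see also Di Marino, Lu\v{c}i\'c and Pasqualetto \cite{DLP2021}. To treat dynamics in the same way one would like a lifting commuting with the action. Multiplicative liftings of this kind exist for translations of a locally compact group \cite{IoIo1967} and for free actions of compact groups \cite{John1979}, but not for the reflection of $[-1,1]$. Linear ones are known for countable amenable groups \cite{Ione1965} and for amenable $\mathrm{C}^1$-actions on manifolds \cite{Mono2015}. As Monod explains in \cite{Mono2015}, one cannot simply average a given lifting over the group, since liftings may destroy joint measurability. In the separable situation, exceptional null sets have been removed from invertible cocycles by Ramsay \cite{Rams1971} (see \cite{BHM2026} for a recent application to Hilbert bundles) and from pathwise continuous semigroup-valued cocycles by Kager and Scheutzow \cite{KaSc1997}.

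After fixing the terminology in Section 2, we show in Section 3 that every measurable action of a $\sigma$-compact locally compact group has an invariant \emph{sublinear} lifting (see Theorem \ref{invlift}). No amenability, freeness or smoothness is needed.

Section 4 contains our first main result: all $S$-dynamical modules over all measurable $G$-systems come from bundles if and only if $S$ is $\sigma$-compact (see Theorem \ref{main}). In this case the cocycle is jointly measurable, satisfies the cocycle rule at every point, and the correspondence is an equivalence of categories for a suitable class of bundles. For $\sigma$-compact groups and for one-parameter semigroups we also obtain separable fibers if the module is countably generated (see Theorem \ref{separable}).

The counterexamples are constructed in Section 5. There we also prove our second main result. If, in the theorem of Kreidler and Siewert, only the separability of the modules and bundles is dropped, then essential surjectivity becomes independent of ZFC (see Theorem \ref{main2}).

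Scalars are real or complex, and locally compact groups are Hausdorff and carry a left Haar measure $m$. A measure space $X=(\Omega,\Sigma,\mu)$ is always complete, $\sigma$-finite and non-zero, and $\Nul_X$ is its ideal of null sets. On a product space, ``almost everywhere'' means outside a null set of the product measure.

\section{Dynamical bundles and modules}

We use the notions of Sections 2, 3 and 5 of \cite{KrSi2019}, adapted to topological groups. Fix a locally compact group $G$ with neutral element $e$ and a closed submonoid $S\subset G$.

\begin{definition}
A \emph{measurable $G$-system} $(X;\varphi)$ is an action $(g,x)\mapsto\varphi_g(x)=gx$ of $G$ on a measure space $X$ by measure-preserving maps such that, for every open $\sigma$-compact subgroup $H$, the action map $H\times\Omega\to\Omega$ is measurable for the completion of $m\otimes\mu$.
\end{definition}

For an automorphism $\psi$ of $X$ we set $T_\psi f=f\circ\psi^{-1}$, and we abbreviate $T_g=T_{\varphi_g}$.

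\begin{remark}
For discrete $G$ the measurability condition is void. In \cite{KrSi2019} the identities $\varphi_e=\mathrm{id}$ and $\varphi_g\varphi_h=\varphi_{gh}$ are only required almost everywhere; we then speak of a \emph{near action}. A near action of a countable group is an action on an invariant conull set, and we may let the group act trivially on the complement. Passing to the group generated by $S$, our results for countable $S$ therefore cover near actions.
\end{remark}

\begin{definition}
A \emph{Banach bundle} $E$ over $X$ is a family $(E_x)_{x\in\Omega}$ of Banach spaces with a vector space $\M_E$ of \emph{measurable sections} such that
\begin{enumerate}[(i)]
\item $\M_E$ is closed under multiplication by measurable functions and under almost everywhere limits of sequences,
\item $|s|=\|s(\cdot)\|$ is measurable for all $s\in\M_E$.
\end{enumerate}
It is \emph{separable} if some sequence in $\M_E$ is total in almost every fiber. A \emph{morphism} $\Phi\colon E\to F$ \emph{over} an automorphism $\psi$ is an essentially bounded family $\Phi_x\in\mathscr{L}(E_x,F_{\psi(x)})$, given up to a null set, such that $\T_\Phi s=\Phi\circ s\circ\psi^{-1}$ lies in $\M_F$ for all $s\in\M_E$.
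\end{definition}

\begin{definition}
An \emph{$\LL^1(X)$-normed module} is a unital Banach module $\Gamma$ over $\LL^\infty(X)$ with a subadditive map $|\cdot|\colon\Gamma\to\LL^1(X)_+$ satisfying $|fs|=|f||s|$ and $\|s\|=\int|s|\,\mathrm{d}\mu$. A \emph{$T_\psi$-homomorphism} between such modules is a bounded operator $\T$ with $\T(fs)=T_\psi f\cdot\T s$.

An \emph{$S$-dynamical module} $(\Gamma;\T)$ over $(X;\varphi)$ is an $\LL^1(X)$-normed module with a strongly continuous monoid homomorphism $\T\colon S\to\mathscr{L}(\Gamma)$ such that each $\T(g)$ is a $T_g$-homomorphism. Morphisms of dynamical modules are bounded module homomorphisms intertwining the representations.
\end{definition}

A $T_\psi$-homomorphism satisfies $\int_A|\T s|\,\mathrm{d}\mu=\|\T(\one_{\psi^{-1}A}s)\|$ for all $A\in\Sigma$. Hence
\begin{equation}\label{dom}
|\T s|\le\|\T\|\,T_\psi|s|,\qquad\text{and}\qquad|\T s|=T_\psi|s|\ \text{ if $\T$ is an isometry}.
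\end{equation}
We write $\Gamma_b$ for the dense submodule of all $s\in\Gamma$ with $\|s\|_\infty:=\||s|\|_{\LL^\infty}<\infty$. The classes of integrable sections of a bundle $E$ form an $\LL^1(X)$-normed module $\Gamma^1(E)$, and a morphism $\Phi$ over $\psi$ induces the $T_\psi$-homomorphism $\T_\Phi$.

\begin{definition}
An \emph{$S$-dynamical bundle} $(E;\Phi)$ over $(X;\varphi)$ is a bundle with morphisms $\Phi_g$ over $\varphi_g$, $g\in S$, such that $\T_\Phi\colon g\mapsto\T_{\Phi_g}$ is strongly continuous on $\Gamma^1(E)$ and, for all $g,h\in S$,
\begin{equation}\label{cocycle}
\Phi_{e,x}=\mathrm{Id},\qquad\Phi_{gh,x}=\Phi_{g,hx}\Phi_{h,x}
\end{equation}
for almost every $x$. Morphisms of dynamical bundles are morphisms over the identity intertwining the cocycles.

We call $(E;\Phi)$ \emph{strict} if $\Phi_{g,x}$ is given, and \eqref{cocycle} holds, for all $g,h\in S$ and all $x\in\Omega$. For $\sigma$-compact $S$, a strict bundle is \emph{jointly measurable} if for each $s\in\M_E$ the map
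\[
(g,x)\mapsto\Phi_{g,g^{-1}x}\,s(g^{-1}x)\in E_x
\]
is, almost everywhere on $S\times\Omega$, the limit of a sequence of finite sums $\sum_i\one_{B_i}(g)t_i(x)$ with Borel sets $B_i\subset S$ and $t_i\in\M_E$.
\end{definition}

We are interested in the functor
\begin{equation}\label{functor}
(E;\Phi)\mapsto(\Gamma^1(E);\T_\Phi),\qquad\Theta\mapsto\T_\Theta .
\end{equation}
A dynamical module is \emph{representable} if it is isomorphic to one in the range of this functor. Our positive results produce isometric isomorphisms, while our counterexamples exclude all isomorphisms.

\section{Invariant sublinear liftings}

To define the norm of a fiber we do not need a multiplicative, or even a linear, lifting.

\begin{definition}
A \emph{sublinear lifting} of $X$ is a family of monotone, subadditive and positively homogeneous maps $p_x\colon\LL^\infty(X)_+\to[0,\infty)$, $x\in\Omega$, with $p_x(\one)=1$, such that $x\mapsto p_x(f)$ represents $f$ for every $f\in\LL^\infty(X)_+$. It is
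\begin{enumerate}[(i)]
\item \emph{$S$-invariant} if $p_{gx}(T_gf)=p_x(f)$ for all $g\in S$, all $x\in\Omega$ and all $f$,
\item \emph{regular} if for every $\sigma$-finite $(Y,\mathcal{A},\nu)$ and every bounded $\mathcal{A}\otimes\Sigma$-measurable $F\ge0$ we have $p_x(F(y,\cdot))=F(y,x)$ for almost every $(y,x)$.
\end{enumerate}
\end{definition}

By Fubini's theorem, (ii) extends to functions measurable for the completed product measure.

\begin{theorem}\label{invlift}
If $G$ is $\sigma$-compact, then every measurable $G$-system has a regular $G$-invariant sublinear lifting.
\end{theorem}

We first ignore the action. The induction below is that of Maharam \cite{Maha1958}. Its compatibility with products is the idea behind the admissible densities of Macheras, Musia\l{} and Strauss \cite{MMS1999}.

\begin{lemma}\label{reglift}
Every measure space has a regular sublinear lifting.
\end{lemma}

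\begin{proof}
Only null sets matter, so we may assume that $\mu$ and $\nu$ are probability measures. Enumerate $\Sigma$ as $(A_\xi)_{\xi<\kappa}$. For $\alpha\le\kappa$ let $\Sigma_\alpha$ be generated by $\Nul_X$ and the sets $A_\xi$, $\xi<\alpha$, and let $\Ex_\alpha$ be the conditional expectation onto $\Sigma_\alpha$. We construct monotone, sublinear, normalized maps $q^\alpha_x$ on $\LL^\infty(\Sigma_\alpha)_+$ which extend their predecessors and satisfy the regularity condition for $\mathcal{A}\otimes\Sigma_\alpha$-measurable $F$. Taking for $Y$ a point then shows that $q^\kappa$ selects representatives, which finishes the proof.

For $\alpha=0$ all functions are constant and we set $q^0_x(c)=c$. Regularity follows from Fubini's theorem.

For the step from $\alpha$ to $\alpha+1$ let $B\in\{A_\alpha,\Omega\setminus A_\alpha\}$ and $D=\{\Ex_\alpha\one_B>0\}\in\Sigma_\alpha$, so that $B\setminus D$ is null. Define $R_Bf=\Ex_\alpha(\one_Bf)/\Ex_\alpha\one_B$ on $D$ and $R_Bf=\Ex_\alpha f$ off $D$. Then $R_B$ is a positive projection onto $\LL^\infty(\Sigma_\alpha)$, and we put
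\[
q^{\alpha+1}_x(f)=q^\alpha_x(R_Bf)\qquad(x\in B).
\]
A bounded $\mathcal{A}\otimes\Sigma_{\alpha+1}$-measurable $F\geq 0$ has the form $\one_BF_1+\one_{\Omega\setminus B}F_2$ with bounded $\mathcal{A}\otimes\Sigma_\alpha$-measurable $F_1,F_2\geq 0$. The function $F'=\one_DF_1+\one_{\Omega\setminus D}F_2$ satisfies $F'(y,\cdot)=R_BF(y,\cdot)$ and agrees with $F$ almost everywhere on $Y\times B$. Regularity of $q^\alpha$, applied to $F'$, gives regularity of $q^{\alpha+1}$.

If $\alpha$ is the limit of a strictly increasing sequence $(\alpha_n)$, put
\[
q^\alpha_x(f)=\limsup_{n}q^{\alpha_n}_x(\Ex_{\alpha_n}f).
\]
This extends all earlier maps. Given $F$, let $F_n$ be its conditional expectation onto $\mathcal{A}\otimes\Sigma_{\alpha_n}$. Then $F_n(y,\cdot)=\Ex_{\alpha_n}F(y,\cdot)$ for almost every $y$, by a monotone class argument starting from rectangles. The induction hypothesis and the martingale theorem yield $q_x^\alpha(F(y,\cdot))=\limsup_nF_n(y,x)=F(y,x)$ almost everywhere.

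If $\alpha$ has uncountable cofinality, then $\Sigma_\alpha$ and $\mathcal{A}\otimes\Sigma_\alpha$ are the unions of their predecessors, and we take the common extension of the maps $q^\beta$, $\beta<\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{invlift}]
Take $q$ from Lemma \ref{reglift} and define
\[
p_x(f)=\esssup_{g\in G}\ q_{gx}(T_gf).
\]
This is the least bound valid outside a Haar null set, so it makes sense without measurability in $g$. Each $p_x$ is monotone, sublinear and normalized. Right translations preserve Haar null sets, and therefore
\[
p_{hx}(T_hf)=\esssup_{g\in G}\ q_{ghx}(T_{gh}f)=p_x(f)\qquad(h\in G).
\]
It remains to prove regularity. The maps $(y,g,x)\mapsto(y,g,g^{\pm1}x)$ are measurable for, and preserve, the completion of $\nu\otimes m\otimes\mu$, as one checks on rectangles with Fubini's theorem. Given $F$, we apply regularity of $q$ with parameter space $Y\times G$ to the function $F(y,g^{-1}x)$ and then substitute $gx$ for $x$. This gives
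\[
q_{gx}(T_gF(y,\cdot))=F(y,x)\quad\text{for almost every }(y,g,x).
\]
For almost every $(y,x)$ this identity thus holds for almost every $g$, and then $p_x(F(y,\cdot))=F(y,x)$.
\end{proof}

\section{Representation of dynamical modules}

\subsection{The general case}

On the category of all bundles the functor \eqref{functor} is neither full nor faithful, even for trivial $G$ (see Example \ref{notfull}). We therefore single out a class of bundles, modeled on the liftable bundles of \cite{Gutm1993}.

\begin{definition}
Let $p$ be a sublinear lifting of $X$. A \emph{$p$-lifted bundle} is a bundle $E$ with a linear map $\ell\colon\Gamma^1(E)_b\to\M_E$ selecting representatives such that, for every $x\in\Omega$,
\begin{enumerate}[(i)]
\item $\|\ell s(x)\|=p_x(|s|)$ for all $s\in\Gamma^1(E)_b$,
\item the vectors $\ell s(x)$, $s\in\Gamma^1(E)_b$, are dense in $E_x$.
\end{enumerate}
A morphism $\Phi$ over $\psi$ between such bundles is \emph{lifted} if it is given at every point and $\Phi_x\ell s(x)=\ell(\T_\Phi s)(\psi(x))$ for all $s$ and $x$. A \emph{$p$-lifted $S$-dynamical bundle} is a strict dynamical bundle $(E;\Phi)$ in which $E$ is $p$-lifted and all $\Phi_g$ are lifted. As morphisms between these we take the lifted morphisms of dynamical bundles.
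\end{definition}

Here is our first main result.

\begin{theorem}\label{main}
For a closed submonoid $S$ of a locally compact group $G$ the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $S$ is $\sigma$-compact.
\item Every $S$-dynamical module over every measurable $G$-system is representable.
\item Every measurable $G$-system has an $S$-invariant sublinear lifting $p$ for which \eqref{functor} is an equivalence from the category of $p$-lifted $S$-dynamical bundles to the category of all $S$-dynamical modules.
\end{enumerate}
In this case every $(\Gamma;\T)$ is isometrically isomorphic to $(\Gamma^1(E);\T_\Phi)$ for a strict and jointly measurable $(E;\Phi)$ such that, for each $g\in S$, $\sup_x\|\Phi_{g,x}\|=\|\T(g)\|$ and all $\Phi_{g,x}$ are isometries whenever $\T(g)$ is one.
\end{theorem}

We construct the bundle first and the operators afterwards.

\begin{proposition}\label{bundle}
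Let $p$ be a sublinear lifting of $X$. Every $\LL^1(X)$-normed module $\Gamma$ is isometrically isomorphic to $\Gamma^1(E)$ for a $p$-lifted bundle $E$.
\end{proposition}

\begin{proof}
Let $E_x$ be the Hausdorff completion of $\Gamma_b$ for the seminorm $s\mapsto p_x(|s|)$, and let $\hat s(x)\in E_x$ be the image of $s$. The map $s\mapsto\hat s$ is linear and $|\hat s|$ represents $|s|$. For $A\in\Sigma$ the sections $\widehat{\one_As}$ and $\widehat{\one_{\Omega\setminus A}s}$ add up to $\hat s$ and vanish almost everywhere off $A$ and on $A$, respectively. Thus $\widehat{fs}=f\hat s$ almost everywhere for simple $f$.

Let $\M_E$ consist of all almost everywhere limits of sequences $(\hat s_n)$. This is a vector space of sections with measurable norms, and it is closed under multiplication by measurable functions. Suppose that $u_n\in\M_E$ and $u_n\to u$ almost everywhere. For a probability measure $\mu'$ equivalent to $\mu$ choose $s_n\in\Gamma_b$ with $\mu'(|u_n-\hat s_n|>2^{-n})<2^{-n}$. By the Borel--Cantelli lemma $\hat s_n\to u$ almost everywhere, so $u\in\M_E$. Hence $E$ is a bundle.

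The map $s\mapsto\hat s$ extends to an isometric module homomorphism $\Gamma\to\Gamma^1(E)$. If $u\in\M_E$ is integrable and $\hat s_n\to u$ almost everywhere, set $A_n=\{|\hat s_n|\le2|u|\}$. Then $\one_{A_n}\hat s_n\to u$ in $\Gamma^1(E)$ by dominated convergence, so the homomorphism is onto. It preserves $|\cdot|$ by \eqref{dom}, and $\ell s=\hat s$ has the required properties.
\end{proof}

\begin{lemma}\label{operators}
Let $E$ and $F$ be $p$-lifted bundles and let $\T\colon\Gamma^1(E)\to\Gamma^1(F)$ be a $T_\psi$-homomorphism. At each point $x$ with $p_{\psi(x)}\circ T_\psi=p_x$ there is a unique $\Phi_x\in\mathscr{L}(E_x,F_{\psi(x)})$ with
\[
\Phi_x\ell s(x)=\ell(\T s)(\psi(x))\qquad(s\in\Gamma^1(E)_b).
\]
It satisfies $\|\Phi_x\|\le\|\T\|$ and is an isometry if $\T$ is one. If almost all points are of this kind, then $\Phi$ is a morphism over $\psi$ and $\T_\Phi=\T$.
\end{lemma}

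\begin{proof}
By \eqref{dom} we have
\[
\|\ell(\T s)(\psi(x))\|=p_{\psi(x)}(|\T s|)\le\|\T\|\,p_{\psi(x)}(T_\psi|s|)=\|\T\|\,\|\ell s(x)\|,
\]
with equality for isometries. The assertions on $\Phi_x$ follow by density. Truncation shows that every measurable section is an almost everywhere limit of sections $\ell s_n$. Hence $\Phi$ preserves measurability, and $\T_\Phi=\T$ since both agree on $\Gamma^1(E)_b$.
\end{proof}

\begin{lemma}\label{joint}
If $S$ is $\sigma$-compact and $p$ is regular, then every $p$-lifted $S$-dynamical bundle over a measurable $G$-system is jointly measurable.
\end{lemma}

\begin{proof}
The class of limits in the definition of joint measurability is closed under almost everywhere limits of sequences, by the Borel--Cantelli argument used above. Moreover, $\{(g,x)\in S\times\Omega\mid g^{-1}x\in N\}$ is null for $N\in\Nul_X$. It therefore suffices to consider $g$ in a compact set $L\subset S$ and a section $\ell s$. The map in question is then $(g,x)\mapsto\ell(\T_\Phi(g)s)(x)$.

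Choose finitely valued Borel maps $t_n\colon L\to\T_\Phi(L)s$ with $\|\T_\Phi(g)s-t_n(g)\|\le2^{-n}$. The map $g\mapsto|\T_\Phi(g)s-t_n(g)|$ is Bochner integrable in $\LL^1(X)$, and it is bounded in $\LL^\infty(X)$ by \eqref{dom} and uniform boundedness. It is thus given by a bounded product measurable function $f_n\ge0$ on $L\times\Omega$, and $\sum_n\int f_n<\infty$. By regularity,
\[
\|\ell(\T_\Phi(g)s)(x)-\ell(t_n(g))(x)\|=p_x(f_n(g,\cdot))=f_n(g,x)\longrightarrow0
\]
for almost every $(g,x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a). Together with a compact neighborhood of $e$, the monoid $S$ generates an open $\sigma$-compact subgroup. Theorem \ref{invlift} for this subgroup provides a regular $S$-invariant $p$. Given $(\Gamma;\T)$, Proposition \ref{bundle} yields a $p$-lifted bundle $E$, and Lemma \ref{operators} yields $\Phi_{g,x}$ for all $g\in S$ and $x\in\Omega$. The uniqueness in that lemma gives \eqref{cocycle} at every point. In the same way, each morphism of dynamical modules is induced by exactly one lifted morphism, which intertwines the cocycles at every point. This proves (c). The additional claims follow from Lemmas \ref{operators} and \ref{joint} and the obvious bound $\|\T_{\Phi_g}\|\le\sup_x\|\Phi_{g,x}\|$.

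Clearly (c) implies (b). That (b) implies (a) is Proposition \ref{counter} below.
\end{proof}

\subsection{The separable case}

Lifted bundles may have non-separable fibers even if $\Gamma$ is separable. We now cut them down without losing strictness. A module is \emph{countably generated} if a countable subset generates a dense submodule. We use the following facts from Subsection 5.2 of \cite{KrSi2019}, which hold over every measure space. If $E$ is separable, then $\Gamma^1(E)$ is countably generated, and every $T_\psi$-homomorphism $\Gamma^1(E)\to\Gamma^1(F)$ is induced by a unique morphism over $\psi$, which is isometric if the homomorphism is.

\begin{theorem}\label{separable}
Let $(X;\varphi)$ be a measurable $G$-system. Assume that $S$ is $\sigma$-compact and that $e$ lies in the closure of the interior of $S$. Then \eqref{functor} is an equivalence from the full subcategory of separable, strict and jointly measurable $S$-dynamical bundles to the category of countably generated $S$-dynamical modules. Every separable $S$-dynamical bundle is isometrically isomorphic to one in this subcategory.
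\end{theorem}

The assumptions hold for $S=G$ if $G$ is $\sigma$-compact, for $S=\R_{\ge0}^d\subset\R^d$, and for countable submonoids of discrete groups. We do not know whether the condition on the interior can be omitted.

\begin{proof}
By the facts just recalled, it suffices to represent a countably generated $(\Gamma;\T)$ isometrically. Identify $\Gamma$ with $\Gamma^1(E)$, where $(E;\Phi)$ is the lifted bundle constructed above. For $s\in\Gamma_b$ and $\chi\in\mathrm{C}_c(G)$ with support in $S$ consider the Bochner integral $s_\chi=\int_S\chi(h)\T(h)s\,\mathrm{d}m(h)$. The balls of $\|\cdot\|_\infty$ are closed and absolutely convex in $\Gamma$, so
\[
\|s_\chi\|_\infty\le\|\chi\|_1\,\|s\|_\infty\sup_{h\in\operatorname{supp}\chi}\|\T(h)\|.
\]
Since $\T(g)s_\chi=s_{\chi(g^{-1}\,\cdot\,)}$, the orbit map of $s_\chi$ is $\|\cdot\|_\infty$-continuous on $S$. Its range is $\sigma$-compact and hence separable for this norm.

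Every neighborhood of $e$ supports a function $\chi\ge0$ as above with integral one. Thus $s$ is the limit in $\Gamma$ of a sequence of elements $s_\chi$, and countably many elements of this form generate $\Gamma$. The linear hull $D$ of their orbits is $\T$-invariant and $\|\cdot\|_\infty$-separable. Set
\[
F_x=\overline{\{\ell t(x)\mid t\in D\}}\subset E_x,\qquad\M_F=\{s\in\M_E\mid s(x)\in F_x\text{ for all }x\}.
\]
As $\|\ell t(x)\|\le\|t\|_\infty$, a dense sequence in $D$ yields a dense sequence in every $F_x$. Invariance of $D$ gives $\Phi_{g,x}F_x\subset F_{gx}$ for all $g$ and $x$. Finally, $\Gamma^1(F)$ is a closed submodule of $\Gamma$ containing $D$, so it equals $\Gamma$. In particular, each section in $\M_E$ agrees almost everywhere with one in $\M_F$, and joint measurability passes from $E$ to $F$.
\end{proof}

\section{Non-representable modules}

\subsection{Test modules}

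A bundle morphism has one exceptional null set for each section. We construct modules in which many sections are forced to share their exceptional sets. The combinatorial tool is a variant of Tutte's construction of graphs with large chromatic number \cite{Desc1954}. Let $J=\{(n,j)\in\Z^2\mid1\le j\le n\}$.

\begin{lemma}\label{ramsey}
For non-empty sets $K$ and $\mathcal{C}$ there are a disjoint union $V=\bigcup_{a\in J}V_a$ and sets $\F_k\subset\prod_{a\in J}V_a$, $k\in K$, with the following properties.
\begin{enumerate}[\upshape(i)]
\item If $\sigma\in\F_k$, $\tau\in\F_l$ and $k\ne l$, then for each $n$ there is at most one $j$ with $\sigma(n,j)=\tau(n,j)$.
\item For every coloring $c\colon V\to\mathcal{C}$ there are $\sigma_k\in\F_k$, $k\in K$, such that $c\circ\sigma_k$ does not depend on $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $n\ge0$ we construct a set $H$ with maps $\lambda\colon H\to K$ and $v_j\colon H\to D_j$, $1\le j\le n$, such that
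\begin{itemize}
\item distinct elements of $H$ agree under at most one $v_j$,
\item for all colorings $c_j\colon D_j\to\mathcal{C}$ there are $h_k\in\lambda^{-1}(k)$ such that each $c_j(v_j(h_k))$ is independent of $k$.
\end{itemize}
For $n=0$ take $H=K$. To pass to $n+1$, take a set $D$ of larger cardinality than $\mathcal{C}\times H$ and let $I$ be the set of injections $H\to D$. On $H'=I\times H$ define
\[
\lambda'(\iota,h)=\lambda(h),\qquad v_j'(\iota,h)=(\iota,v_j(h))\quad(j\le n),\qquad v'_{n+1}(\iota,h)=\iota(h).
\]
Elements with different $\iota$ can agree only under $v'_{n+1}$, and distinct elements with the same $\iota$ never agree under $v'_{n+1}$. This gives the first property. For any coloring of $D$, some $\iota$ has a monochromatic range. The induction hypothesis for $\{\iota\}\times H$ then gives the second property.

Now let $V_{(n,j)}$ be a copy of the set $D_j$ of stage $n$. Let $\F_k$ consist of all $\sigma$ such that, for every $n$, there is an $h\in\lambda^{-1}(k)$ of stage $n$ with $\sigma(n,j)=v_j(h)$ for $1\le j\le n$.
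\end{proof}

Let $X$ be a probability space. For a set $V$ we denote by $L(V)$ the module of finitely supported maps $V\to\LL^\infty(X)$, with basis $(\delta_v)_{v\in V}$. For $b\in L(J)$ and $C\in\Sigma$ put
\[
|b|_C=\max_n\Big(\one_C\sum_{j=1}^n|b(n,j)|+\one_{\Omega\setminus C}\max_{1\le j\le n}|b(n,j)|\Big).
\]
This expression increases with $C$.

\begin{definition}
Given $V$ and $(\F_k)$ as in Lemma \ref{ramsey} and sets $C_k\in\Sigma$, $k\in K$, define
\[
|f|=\sup\{|f\circ\sigma|_{C_k}\mid k\in K,\ \sigma\in\F_k\}\qquad(f\in L(V)).
\]
The supremum is taken in the lattice $\LL^\infty(X)$ and is at most $\sum_v|f(v)|$. The Hausdorff completion of $L(V)$ for $\int|f|\,\mathrm{d}\mu$ is an $\LL^1(X)$-normed module, called the \emph{test module} of the sets $C_k$ with colors $\mathcal{C}$.
\end{definition}

\begin{lemma}\label{test}
Let $\sigma\in\F_k$.
\begin{enumerate}[\upshape(i)]
\item If $f\in L(V)$ is supported in $\sigma(J)$, then $|f|=|f\circ\sigma|_{C_k}$.
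\item Suppose that the test module is isomorphic to a closed submodule of $\Gamma^1(E)$, and let $s_v\in\M_E$ represent the image of $\delta_v$. Then
\[
C(\sigma):=\Big\{x\in\Omega\ \Big|\ \sup_n\Big\|\sum_{j=1}^ns_{\sigma(n,j)}(x)\Big\|=\infty\Big\}
\]
differs from $C_k$ by a null set.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau\in\F_l$ the map $f\circ\tau$ equals $f\circ\sigma$ where $\tau=\sigma$ and vanishes elsewhere. If $l=k$, this gives $|f\circ\tau|_{C_l}\le|f\circ\sigma|_{C_k}$. If $l\ne k$, then Lemma \ref{ramsey} (i) gives $|f\circ\tau|_{C_l}\le\max_a|f(\sigma(a))|\le|f\circ\sigma|_{C_k}$. This proves (i). In particular,
\begin{equation}\label{sums}
\Big|\sum_{j=1}^n\delta_{\sigma(n,j)}\Big|=\one+(n-1)\one_{C_k},
\end{equation}
and (ii) follows by applying \eqref{dom} to the isomorphism and its inverse.
\end{proof}

\begin{example}\label{notfull}
Let $G$ be trivial and $X=\R/\Z$.
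\begin{enumerate}[(i)]
\item On the bundle with constant fiber $\ell^2(\R/\Z)$ and the strongly measurable sections, let $\Theta_x$ be the projection onto the $x$-th basis vector. Then $\Theta\ne0$. But $\T_\Theta=0$, because measurable sections are essentially separably valued. So \eqref{functor} is not faithful.
\item Consider the sublinear liftings $p^\pm_x(f)=\limsup_{r\downarrow0}\frac1r\int_0^rf(x\pm t)\,\mathrm{d}t$. Let $(E^\pm,\ell^\pm)$ be the corresponding lifted bundles for the test module of the arcs $C_k=[k,k+\frac12]$, $k\in\R/\Z$, with colors $\Nul_X$. Suppose that $\Theta\colon E^-\to E^+$ induces the identity. Color $v$ by a null set outside of which $\Theta_x$ is a bounded operator sending $\ell^-\delta_v(x)$ to $\ell^+\delta_v(x)$, and choose $(\sigma_k)$ by Lemma \ref{ramsey} (ii). The union $N$ of the colors along $\sigma_k$ is a null set independent of $k$. For $k\notin N$, \eqref{sums} shows that $\Theta_k$ maps a unit vector to a vector of norm $n$ for every $n$, which is absurd. So \eqref{functor} is not full.
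\end{enumerate}
\end{example}

\subsection{The non-$\sigma$-compact case}

The next result completes the proof of Theorem \ref{main}.

\begin{proposition}\label{counter}
If $S$ is not $\sigma$-compact, then there is a measurable $G$-system on a probability space with a non-representable $S$-dynamical module. All operators $\T(g)$ can be taken to be invertible isometries.
\end{proposition}

\begin{proof}
Let $G_0$ be an open $\sigma$-compact subgroup, so that $Q=G/G_0$ is uncountable. Let $K$ be a set of larger cardinality than $S$. On $\{0,1\}^Q$ let $\nu$ be the mean of the two Bernoulli measures with parameters $\frac13$ and $\frac23$. We equip $\Omega=\{0,1\}^{Q\times K}$ with $\mu=\nu^{\otimes K}$ on the completed product $\sigma$-algebra and with the action $(gx)(q,k)=x(g^{-1}q,k)$.

The map $g\mapsto g^{-1}q$ is locally constant, so it takes only countably many values on a $\sigma$-compact subgroup $H$. Thus the action of $H$ is measurable for the product $\sigma$-algebras, and by Fubini's theorem also for their completions. Each cylinder function is fixed by an open subgroup, so $g\mapsto T_g$ is strongly continuous on $\LL^1(X)$.

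Fix distinct $q_1,q_2,\ldots\in Q$ and put $C_k=\{x\mid\frac1n\sum_{i\le n}x(q_i,k)\to\frac23\}$. By the law of large numbers, $gC_k=C_k$ up to a null set for every $g$. Let $\Gamma$ be the test module of these sets with colors $\Nul_X^S$. The formula $\T(g)(f\delta_v)=(T_gf)\delta_v$ defines a strongly continuous representation of $G$ on $\Gamma$ by isometric $T_g$-homomorphisms.

Suppose that its restriction to $S$ is represented by $(E;\Phi)$, and choose $s_v$ as in Lemma \ref{test}. For $g\in S$ and $v\in V$ take a null set $N(g,v)$ outside of which $\Phi_{g,x}$ is a bounded operator sending $s_v(x)$ to $s_v(gx)$. Lemma \ref{ramsey} (ii) for the coloring $v\mapsto(N(g,v))_{g\in S}$ provides $\sigma_k\in\F_k$ such that the null sets $N_g=\bigcup_aN(g,\sigma_k(a))$ do not depend on $k$. For all $g\in S$ and $k\in K$ we obtain
\begin{equation}\label{transport}
x\notin N_g\ \text{ and }\ x\notin C(\sigma_k)\quad\Longrightarrow\quad gx\notin C(\sigma_k).
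\end{equation}

Enlarge each $N_g$ to a null set in the product $\sigma$-algebra. It then depends on countably many coordinates. By the size of $K$ there is a $k$ such that no $N_g$ depends on the column $Q\times\{k\}$. Next choose a null set $M\supset C(\sigma_k)\mathbin{\triangle}C_k$ in the product $\sigma$-algebra and a countable set $R\subset Q$, containing all $q_i$, such that $M$ depends only on $R\times K$. The elements $g$ with $g^{-1}R\cap R\ne\emptyset$ form a countable union of sets $aG_0b$. Since $S$ is closed and not $\sigma$-compact, some $g\in S$ satisfies $g^{-1}R\cap R=\emptyset$.

Choose $x$ at random with independent columns as follows. The columns other than $k$ have law $\nu$. The entries of column $k$ are independent, with parameter $\frac23$ on $g^{-1}R$ and $\frac13$ elsewhere. Almost surely $x\notin N_g$, $x\notin C_k$ and $gx\in C_k$. The laws of the restrictions of $x$ and of $gx$ to $R\times K$ are each bounded by twice the corresponding marginal of $\mu$, so almost surely $x,gx\notin M$. Such an $x$ contradicts \eqref{transport}.
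\end{proof}

\subsection{Separable measure spaces}

The measure space in Proposition \ref{counter} is not \emph{separable}, i.e., its $\sigma$-algebra is not countably generated up to null sets. This leaves the following statement to be decided.
\begin{enumerate}
\item[(R)] For every near action of a discrete group $G$ on a separable measure space and every submonoid $S\subset G$, all $S$-dynamical modules are representable.
\end{enumerate}
Let $\operatorname{non}(\Nul)$ be the least cardinality of a non-null subset of $[0,1]$ and $\operatorname{cov}(\Nul)$ the least number of null sets covering $[0,1]$. The inequality $\operatorname{non}(\Nul)<\operatorname{cov}(\Nul)$ holds in the random real model (see \cite{BaJu1995}), so it is consistent with ZFC if ZFC is consistent. We come to our second main result.

\begin{theorem}\label{main2}
The statement {\upshape(R)} is independent of ZFC, provided ZFC is consistent. More precisely, the following assertions hold.
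\begin{enumerate}[\upshape(i)]
\item The continuum hypothesis implies {\upshape(R)}, with isometric isomorphisms.
\item If $\operatorname{non}(\Nul)<\operatorname{cov}(\Nul)$, then {\upshape(R)} fails for an action of a free group $G=S$ on an atomless standard probability space.
\end{enumerate}
\end{theorem}

The first part rests on an exhaustion by countable subgroups, as does T\"ornquist's pointwise implementation of near actions under the continuum hypothesis \cite{Toer2011}.

\begin{proof}[Proof of Theorem \ref{main2} (i)]
By Proposition \ref{bundle} and Lemma \ref{operators} it suffices to find a sublinear lifting $p$ such that, for each $g$, we have $p_{\varphi_g(x)}\circ T_g=p_x$ for almost every $x$. The cocycle rule then holds almost everywhere by the uniqueness in that lemma.

Choose a measurable map $\pi\colon\Omega\to Y=\{0,1\}^{\mathbb{N}}$ generating $\Sigma$ up to null sets, and give $Y$ the image of a probability measure equivalent to $\mu$. We identify $\LL^\infty(X)$ with $\LL^\infty(Y)$. Each element $h$ of the group $H=\{T_g\mid g\in G\}$ has the form $hf=f\circ\psi_h^{-1}$ for a non-singular Borel automorphism $\psi_h$ of $Y$, and we take $\psi_{\mathrm{Id}}=\mathrm{id}$. We have $\psi_h\psi_{h'}=\psi_{hh'}$ and $\pi\circ\varphi_g=\psi_{T_g}\circ\pi$ almost everywhere. It is therefore enough to construct $p$ on $Y$ and pull it back.

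By the continuum hypothesis, $H$ is the union of a continuous increasing chain $(H_\alpha)_{\alpha<\omega_1}$ of countable subgroups with $H_0$ trivial, and the bounded Borel functions $Y\to[0,\infty)$ can be listed as $(f_\xi)_{\xi<\omega_1}$. Put $H_{\omega_1}=H$ and fix a sublinear lifting $q$ of $Y$. For $\alpha\le\omega_1$ let $Y_\alpha$ be the largest set which is invariant under all $\psi_h^{\pm1}$, $h\in H_\alpha$, and whose points $y$ satisfy
\[
\psi_h\psi_{h'}y=\psi_{hh'}y,\qquad q_{\psi_hy}(hf_\xi)=f_\xi(y)\qquad(h,h'\in H_\alpha,\ \xi<\alpha).
\]
These sets decrease from $Y_0=Y$, are conull for $\alpha<\omega_1$, and equal the intersection of their predecessors at limit ordinals. So each $y$ has a largest $\alpha(y)\le\omega_1$ with $y\in Y_{\alpha(y)}$. Set
\[
p_y(f)=\sup\{q_{\psi_hy}(hf)\mid h\in H_{\alpha(y)}\}.
\]
Then $p_y(f_\xi)=f_\xi(y)$ on $Y_{\xi+1}$, so $p$ is a sublinear lifting. If $h\in H_\beta$ and $y\in Y_\beta$, then $\alpha(\psi_hy)=\alpha(y)\geq\beta$, and hence $p_{\psi_hy}(hf)=p_y(f)$ for all $f$.
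\end{proof}

The second part needs a configuration of null sets which cannot be discarded one parameter at a time. The counting argument at the end of the next proof goes back to Freiling \cite{Frei1986}.

\begin{lemma}\label{config}
Assume $\operatorname{non}(\Nul)<\operatorname{cov}(\Nul)$. There are an atomless standard probability space $X$, disjoint index sets $U$ and $W$, invertible measure-preserving maps $g_u,h_w$ and sets $A_u,B_w\in\Sigma$, for $u\in U$ and $w\in W$, with the following properties.
\begin{enumerate}[\upshape(i)]
\item The set $h_w^{-1}A_u\cap g_u^{-1}B_w$ is null for all $u$ and $w$.
\item For all families $(N_u)_{u\in U}$ and $(N_w)_{w\in W}$ of null sets there are $u$, $w$ and $x\notin N_u\cup N_w$ with $h_wx\in A_u\setminus N_u$ and $g_ux\in B_w\setminus N_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_n=\Z/8^n\Z$ for $n\ge0$ and $Z_n=\Z/2^{n-1}\Z$ for $n\ge1$. Let $X$ be the compact group
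\[
\Omega=\prod_{n\ge1}Z_n^{I_{n-1}\times I_n}
\]
with its Haar measure. For $x\in\Omega$, $n\ge1$ and $i\in I_n$ write $x[n,i]=(x_n(0,i),x_{n+1}(i,0))$. Put
\[
R_n=\{(z,z')\in Z_n\times Z_{n+1}\mid z=0\Leftrightarrow z'=0\},
\]
and let $\Pi_n$ be the group of permutations of $Z_n\times Z_{n+1}$ fixing all points outside $R_n$. We define
\[
U=\prod_{n\text{ odd}}I_n\times\prod_{n\ge2\text{ even}}\Pi_n,\qquad W=\prod_{n\ge0\text{ even}}I_n\times\prod_{n\text{ odd}}\Pi_n,
\]
with the products of the uniform measures. A pair $(u,w)$ thus consists of elements $t_n\in I_n$, $n\ge0$, and $r_n\in\Pi_n$, $n\ge1$.

The map $h_w$ is defined in two steps. First replace $x$ by $y$, where $y_n(i,j)=x_n(i+t'_{n-1},j+t'_n)$ with $t'_n=t_n$ for even $n$ and $t'_n=0$ for odd $n$. Then apply $r_n$ to each pair $y[n,i]$ with $n$ odd and $i\in I_n$. These pairs occupy disjoint coordinates, so $h_w$ is a measure-preserving homeomorphism. Set
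\[
A_u=\{y\in\Omega\mid y[n,t_n]\in R_n\text{ for all odd }n\}.
\]
Define $g_u$ and $B_w$ in the same way with ``odd'' and ``even'' interchanged, using the pairs $y[n,i]$ for even $n\ge2$.

Write $z_n=x_n(t_{n-1},t_n)$. Then $h_wx\in A_u$ means that $(z_n,z_{n+1})\in R_n$ for all odd $n$, and $g_ux\in B_w$ means the same for all even $n\ge2$. Since $Z_1=\{0\}$, both hold if and only if all $z_n$ vanish. This proves (i).

For $\xi\in\Omega$ let $x=x(u,w,\xi)$ arise from $\xi$ by replacing every entry $\xi_n(t_{n-1},t_n)$ by $0$. Then $h_wx\in A_u$ and $g_ux\in B_w$. We claim that, for fixed $u$ and random $(w,\xi)$, both $h_wx$ and $x$ have absolutely continuous laws.

After the first step in the definition of $h_w$, the pairs $y[n,t_n]$ with $n$ odd equal $(0,0)$. Given $w$, all other coordinates are independent and uniform, and they remain so after the second step. That step makes the distinguished pairs independent and uniform in $R_n$. So $h_wx$ has law $\mu(\,\cdot\mid A_u)$. Here $\mu(A_u)>0$, since $R_n$ is non-empty and its complement has proportion at most $3\cdot2^{-n}$.

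As for $x$, for every even $n\ge2$ one uniformly chosen pair among
\[
(\xi_n(t_{n-1},i),\xi_{n+1}(i,t_{n+1})),\qquad i\in I_n,
\]
is replaced by $(0,0)$. The resulting law of $(x_n,x_{n+1})$ has density $D_n$, where $D_n$ is the number of these pairs equal to $(0,0)$ divided by its $\mu$-mean $8^n/2^{2n-1}=2^{n+1}$. This number is binomial under $\mu$, so $\int D_n^2\,\mathrm{d}\mu\le1+2^{-n-1}$. The blocks for different even $n$ are independent. The partial products of the $D_n$ thus form an $\LL^2$-bounded martingale, whose limit is a density for $x$. This proves the claim. By the same argument, $g_ux$ and $x$ have absolutely continuous laws for fixed $w$ and random $(u,\xi)$.

Given the null sets in (ii), it follows that
\begin{align*}
M_u&=\{(w,\xi)\mid x\in N_u\text{ or }h_wx\in N_u\}\subset W\times\Omega,\\
M_w&=\{(u,\xi)\mid x\in N_w\text{ or }g_ux\in N_w\}\subset U\times\Omega
\end{align*}
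are null for all $u$ and $w$. The spaces $U$, $W$ and $X$ are isomorphic to $[0,1]$. Choose a non-null set $U_0\subset U$ of cardinality less than $\operatorname{cov}(\Nul)$. By Fubini's theorem there is a $w$ such that the $w$-sections of all $M_u$, $u\in U_0$, are null. Likewise there is a $\xi$ outside all these sections for which the $\xi$-section of $M_w$ is null in $U$. Finally, take $u\in U_0$ outside this last section. Then $u$, $w$ and $x(u,w,\xi)$ satisfy (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} (ii)]
We use the objects of Lemma \ref{config}. Let $\Gamma_1$ be the test module of the sets $\Omega\setminus A_u$ with colors $\Nul_X^W$, built from $V$ and $(\F_u)$, and put $\F=\bigcup_u\F_u$. Let $\Gamma_3$ be the test module of the sets $B_w$ with colors $\Nul_X^{\F}$, built from $V'$ and $(\F'_w)$. By Lemma \ref{ramsey} (i) the sets $\F_u$ are pairwise disjoint, and so are the sets $\F'_w$. Set $V''=\bigcup_aV_a\times V'_a$. For $\tau\in\F'_w$ and $\sigma\in\F_u$ define linear maps $Q_\tau\colon L(V)\to L(V'')$ and $P_\sigma\colon L(V'')\to L(V')$ by
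\[
Q_\tau(f\delta_v)=(f\circ h_w)\,\delta_{(v,\tau(a))},\qquad
P_\sigma(f\delta_{(v,v')})=\begin{cases}(f\circ g_u^{-1})\,\delta_{v'}&\text{if }v=\sigma(a),\\0&\text{otherwise,}\end{cases}
\]
for $f\in\LL^\infty(X)$, $v\in V_a$ and $v'\in V'_a$. On $L(V'')$ we use the lattice supremum
\[
|f|=\sup\{|P_\sigma f|\circ g_u\mid u\in U,\ \sigma\in\F_u\}\le\sum_{z\in V''}|f(z)|,
\]
and we let $\Gamma_2$ be the Hausdorff completion for its integral. Then $P_\sigma$ extends to a contractive $T_{g_u}$-homomorphism $\Gamma_2\to\Gamma_3$.

For $f\in L(V)$ put $b(a)=f(\sigma(a))\circ h_w$. The element $P_\sigma Q_\tau f$ is supported in $\tau(J)$, so Lemma \ref{test} (i) and Lemma \ref{config} (i) give
\[
|P_\sigma Q_\tau f|\circ g_u=|b|_{g_u^{-1}B_w}\le|b|_{\Omega\setminus h_w^{-1}A_u}=|f\circ\sigma|_{\Omega\setminus A_u}\circ h_w\le|f|\circ h_w .
\]
Hence $Q_\tau$ extends to a contractive $T_{h_w^{-1}}$-homomorphism $\Gamma_1\to\Gamma_2$. We extend all these operators by zero to the $\ell^1$-sum $\Gamma=\Gamma_1\oplus\Gamma_2\oplus\Gamma_3$.

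Next we pass to invertible operators. For $\psi$ in the group generated by the maps $g_u$ and $h_w$, let $\Gamma^\psi$ be the space $\Gamma$ with the multiplication $(f,s)\mapsto(T_\psi^{-1}f)s$ and the $\LL^1$-valued norm $T_\psi|s|$. Let $\Lambda$ be the $\ell^1$-sum of all $\Gamma^\psi$. Mapping each $\Gamma^\chi$ identically to $\Gamma^{\psi\chi}$ defines an invertible isometric $T_\psi$-homomorphism $\mathcal{U}_\psi$ of $\Lambda$. If $R$ is one of the operators $P_\sigma$ or $Q_\tau$, extended by zero from $\Gamma=\Gamma^{\mathrm{id}}$ to $\Lambda$, and $\psi$ is its base map, then $2\mathcal{U}_\psi$ and $2\mathcal{U}_\psi+R$ are invertible $T_\psi$-homomorphisms. Let $G$ be the free group with two generators for each $R$. They act on $X$ by $\psi$ and on $\Lambda$ by these two operators. This makes $\Lambda$ a $G$-dynamical module.

Suppose that it is represented on a bundle $E$. Taking differences, we find bundle morphisms $\Phi_\sigma$ over $g_u$ and $\Psi_\tau$ over $h_w^{-1}$ inducing $P_\sigma$ and $Q_\tau$. Let $s_v$, $s_{(v,v')}$ and $s_{v'}$ represent the images of the basis vectors. For $v\in V_a$ and $v'\in V_a'$ choose null sets $N(\tau,v)$ and $N(\sigma,v')$ such that the operators below are defined and bounded and
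\begin{align*}
\Psi_{\tau,h_wx}\,s_v(h_wx)&=s_{(v,\tau(a))}(x)&&\text{for }x\notin N(\tau,v),\\
\Phi_{\sigma,x}\,s_{(\sigma(a),v')}(x)&=s_{v'}(g_ux)&&\text{for }x\notin N(\sigma,v').
\end{align*}
Apply Lemma \ref{ramsey} (ii) first to the coloring $v'\mapsto(N(\sigma,v'))_{\sigma\in\F}$ to obtain $\tau_w\in\F'_w$. Then apply it to the coloring $v\mapsto(N(\tau_w,v))_{w\in W}$ to obtain $\sigma_u\in\F_u$. By these choices and Lemma \ref{test} (ii),
\begin{align*}
N_u&=\big(C(\sigma_u)\mathbin{\triangle}(\Omega\setminus A_u)\big)\cup\bigcup_{a\in J}N(\sigma_u,\tau_w(a)),\\
N_w&=\big(C(\tau_w)\mathbin{\triangle}B_w\big)\cup\bigcup_{a\in J}N(\tau_w,\sigma_u(a))
\end{align*}
are null sets, the first independent of $w$ and the second independent of $u$.

Take $u$, $w$ and $x$ from Lemma \ref{config} (ii). The bounded operator $\Phi_{\sigma_u,x}\Psi_{\tau_w,h_wx}$ sends $s_{\sigma_u(a)}(h_wx)$ to $s_{\tau_w(a)}(g_ux)$ for every $a\in J$. Since $h_wx\in A_u\setminus N_u$, we have $h_wx\notin C(\sigma_u)$, and therefore $g_ux\notin C(\tau_w)$. This contradicts $g_ux\in B_w\setminus N_w$.
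\end{proof}

\end{document}
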